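\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\LA}{LA}
\DeclareMathOperator{\GA}{GA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\geP}{\ge_{\mathcal P}}

\title{A short proof of the frontier property for ancestor ideals of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a $d$-dimensional space of forms of degree $j$ in $R=k[x,y]$, with $k$ algebraically closed. The Hilbert functions of the ancestor algebra of $V$, of its level algebra, and of $R/(V)$ give three stratifications of the Grassmannian. Iarrobino proved that in each of them the closure of a stratum is the union of the strata at least as special, and that this closure is desingularized by the scheme $G(F)$ of all graded ideals with the given Hilbert function $F$. We give a short, self-contained proof, valid in every characteristic. It consists of two inductions on the degree. One obtains the smoothness, irreducibility and dimension of $G(F)$ from a tower of vector bundles. The other builds a point of $G(F)$ over any more special $V$, without passing through intermediate Hilbert functions.
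\end{abstract}

\tableofcontents

\section{Introduction}
In Section \ref{ideals} we recall the three ideals determined by a space of binary forms, and prove the one lemma of linear algebra that we need. In Section \ref{main} we state the main theorems of Iarrobino's paper \cite{I2} and compare our argument with earlier ones. Section \ref{schemes} defines the parameter schemes. In Section \ref{occur} we find the Hilbert functions that occur, in Section \ref{structure} we show that $G(F)$ is smooth and irreducible (Proposition \ref{tower}), and in Section \ref{closure} we determine the closures of the strata (Theorem \ref{mainthm}).

\subsection{Three ideals and their Hilbert functions}\label{ideals}
Let $k$ be an algebraically closed field, $R=k[x,y]$ and $M=(x,y)$. Write $R_i$ for the space of forms of degree $i$, with $R_i=0$ for $i<0$. For a subspace $W\subset R_i$ and $s\ge0$, let $R_sW\subset R_{i+s}$ be the span of the products, and put
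\[
R_{-s}W=\{f\in R_{i-s}\mid R_sf\subset W\},\qquad \cod W=\dim R_i/W .
\]
The Hilbert function $H(R/I)$ of a graded ideal $I$ is the sequence $(\cod I_i)_{i\ge0}$. We fix integers $1\le d\le j$ throughout.

\begin{definition}
For $V\in\Grass(d,R_j)$, the \emph{ancestor ideal}, the \emph{level ideal}, and the ideal generated by $V$ are
\[
\overline V=\bigoplus_{i\ge0}R_{i-j}V,\qquad L(V)=\overline V+M^{j+1},\qquad (V)=\overline V\cap M^j .
\]
\end{definition}
Directly from the definition, a graded ideal $I$ with $I_j=V$ satisfies
\begin{equation}\label{extreme}
I_i\subset\overline V_i\ \text{ for } i\le j,\qquad I_i\supset\overline V_i\ \text{ for } i\ge j .
\end{equation}

The next lemma is well known; see \cite[Lemma 2.2, Proposition 2.3]{I2}.

\begin{lemma}\label{linear}
Let $W\subset R_i$ be a subspace, $i\ge0$.
\begin{enumerate}[i.]
\item We have
\begin{equation}\label{key}
\cod R_1W+\cod R_{-1}W=2\cod W .
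\end{equation}
\item If $W\ne0$, then $\cod R_1W\le\cod W$. If equality holds, then $W=fR_{i-c}$ for a form $f$ of degree $c=\cod W$.
\item The Hilbert function of a nonzero graded ideal $I$ is eventually a constant $c$, and there is a form $f$ of degree $c$ with $I_i=fR_{i-c}$ for all large $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $xW+yW=R_1W$ and $xW\cap yW=xyR_{-1}W$, we have $\dim R_1W+\dim R_{-1}W=2\dim W$. Subtract this from $(i+2)+i=2(i+1)$.

(ii) If $0\ne w\in W$ has the least possible $x$-adic order, then $yw\notin xW$. So $\dim R_1W\ge\dim W+1$, which is the inequality. Suppose equality holds. If $\dim W=1$ there is nothing to prove. Otherwise $W'=R_{-1}W$ has dimension $\dim W-1>0$ by (i). The inequality for $W'$ then forces $R_1W'=W$, and we conclude by induction on the dimension.

(iii) Once $I_i\ne0$ we have $\cod I_{i+1}\le\cod R_1I_i\le\cod I_i$. For large $i$ both are equalities, so $I_{i+1}=R_1I_i$ and (ii) applies.
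\end{proof}

\begin{definition}\label{sequences}
For a sequence $F=(F_0,F_1,\ldots)$ of non-negative integers, put $F_{-1}=0$ and $e_i=F_{i-1}-F_i$. We call $F$ \emph{admissible} if $F_j=j+1-d$ and
\begin{equation}\label{adm}
-1=e_0\le e_1\le\cdots\le e_j,\qquad e_{j+1}\ge e_{j+2}\ge\cdots\ge0 .
\end{equation}
Such an $F$ is eventually a constant $c_F$. An admissible sequence $H$ is \emph{acceptable} if also $e_j=e_{j+1}$; this agrees with \cite[Definition 2.7]{I2}. The \emph{nose} and the \emph{tail} of an acceptable $H$ are
\[
N_H=(H_0,\ldots,H_j,0,0,\ldots),\qquad T_H=(1,2,\ldots,j,H_j,H_{j+1},\ldots).
\]
Both are admissible. For any two sequences we write
\[
F'\geP F\iff F'_i\le F_i\text{ for } i\le j\ \text{ and }\ F'_i\ge F_i\text{ for } i\ge j .
\]
For noses this says $N'\le N$ termwise, and for tails it says $T'\ge T$ termwise.
\end{definition}

We treat the three ideals together. Choose one row of the table below, and let $H$ range over the acceptable sequences.
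\[
\begin{array}{c|c|c}
\text{ideal } J(V)&\text{sequence } F&\text{stratum } S(F)\\ \hline
\rule{0pt}{2.6ex}\overline V&H&\Grass_H(d,j)\\
L(V)&N=N_H&\LA_N(d,j)\\
(V)&T=T_H&\GA_T(d,j)
\end{array}
\]
The stratum $S(F)\subset\Grass(d,R_j)$ parametrizes the $V$ with $H(R/J(V))=F$. The scheme $G(F)$ parametrizes all graded ideals $I$ with $H(R/I)=F$.

\subsection{Background and statement of results}\label{main}
The following theorems are Iarrobino's, and we keep his lettering. Our object is his principal result \cite[Theorem 2.32]{I2}, which consists of Theorems C and D. Theorems A, B and E come out along the way. In B, C and D the sequences $F,F'$ belong to the chosen row of the table.

\begin{uthm}[A]
The sequences $H(R/\overline V)$ with $V\in\Grass(d,R_j)$ are exactly the acceptable ones.
\end{uthm}

\begin{uthm}[B]
The stratum $S(F)$ is smooth and irreducible, of dimension $c_F+\sum_{i\ge0}(e_i+1)e_{i+1}$.
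\end{uthm}

\begin{uthm}[C]{\sc Frontier property.}
$\overline{S(F)}=\bigcup_{F'\geP F}S(F')$.
\end{uthm}

\begin{uthm}[D]{\sc Desingularization.}
The scheme $G(F)$ is a smooth irreducible projective variety, and $\pi:I\mapsto I_j$ maps it onto $\overline{S(F)}$. The map $\iota:V\mapsto J(V)$ is an isomorphism of $S(F)$ onto the dense open subscheme $\pi^{-1}(S(F))$. The fibre of $\pi$ over $V'$ parametrizes the graded ideals $I$ with $H(R/I)=F$ and $I_j=V'$.
\end{uthm}

For partitions $P=(p_1,p_2,\ldots)$ and $P'$, padded with zeros, write $P'\le P$ if $p'_1+\cdots+p'_i\le p_1+\cdots+p_i$ for all $i$.

\begin{uthm}[E]
The rule $P=(e_j+1,e_{j-1}+1,\ldots,e_0+1)$, $Q=(e_{j+1},e_{j+2},\ldots)$ is a bijection from the acceptable sequences $H$ to the pairs of partitions with $|P|=d$, $|Q|\le j+1-d$ and $p_1=q_1+1$. Moreover
\[
\Grass_{H'}(d,j)\subset\overline{\Grass_H(d,j)}\iff H'\geP H\iff P'\le P\text{ and }Q'\le Q .
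\]
\end{uthm}

The proof of Theorem A below works over any field, and Theorem B extends to any field by base change.

We follow Iarrobino's plan, which is to deduce the frontier property from the irreducibility of $G(F)$ and the surjectivity of $\pi$. These two steps carry the difficulty, and we shorten both.

The structure of $G(F)$ is quoted in \cite{I2} from the memoir \cite{I1}. There it rests on normal forms for the generators of an ideal, with a separate argument in characteristic $p$. Evain \cite{Ev} and Maclagan and Smith \cite{MS} treat more general gradings by studying monomial ideals and their deformations. One can also get smoothness from Fogarty's theorem \cite{Fo} by taking torus fixed points, and irreducibility from the Hilbert--Burch theorem in the manner of Ellingsrud \cite{El}. Proposition \ref{tower} gives smoothness, irreducibility and the dimension at once, from the fact that a surjection of vector bundles has a vector bundle as kernel. It uses the standard description of ideals by commuting matrices with a cyclic vector; see \cite{Na}, and \cite{KW} for the quiver viewpoint. \v{S}ivic \cite{Si} also solves the graded commutation equations block by block. He works in three variables and adds the block of top degree last, and his linear systems have varying rank. We choose that block first, and in two variables every system then has constant rank.

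Surjectivity is proved in \cite[Lemma 2.30]{I2}, and for tails already in \cite[\S4B]{I1}. That proof joins the two Hilbert functions by a chain of permissible sequences, which takes two combinatorial claims. It builds a new ideal at each link, and handles common factors by further reductions. The two codimension estimates in our Lemma \ref{lift} are the ones Iarrobino uses within a single link. We observe that they involve only the sequence being aimed at. They can therefore be applied to $F$ directly, and the chain, the claims and the reductions are not needed.

The later accounts \cite{I3,CI} take the closure theorem from \cite{I1,I2}. For parametrized rational curves without base points, which is a case of the tail stratification, closure results were also obtained by Ramella \cite{Ra} and, for $d=3$, by D'Andrea \cite{DA}. Monomial ideals like those in Section \ref{occur} realize the level Hilbert functions in \cite[\S3.1]{ChGe}, where the proof is credited to Valla. No result from any of these works is assumed below.

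\subsection{The parameter schemes}\label{schemes}
Let $F$ be an admissible sequence, or the Hilbert function of any nonzero proper graded ideal, and let $c$ be its eventual value. Fix $m>\max\{j,c\}$ such that $F_i=c$ for $i\ge m-1$. Then
\[
G(F)\subset\prod_{i=0}^m\Grass(i+1-F_i,R_i)
\]
is the closed subscheme on which the tautological subbundles satisfy $R_1\mathcal I_i\subset\mathcal I_{i+1}$ for $i<m$. It is projective. At a point $(I_0,\ldots,I_m)$, Lemma \ref{linear}(ii) gives $I_{m-1}=fR_{m-1-c}$ and $I_m=fR_{m-c}$. So the point extends to exactly one graded ideal with Hilbert function $F$, namely by $I_i=R_{i-m}I_m$ for $i>m$.

Now let $F$ be as in the table. On $\Grass(d,R_j)$, with tautological subbundle $\mathcal V$, multiplication gives maps of vector bundles
\[
\alpha_i:R_i\to\Hom(R_{j-i},R_j/\mathcal V)\quad(i\le j),\qquad
\beta_i:R_{i-j}\otimes\mathcal V\to R_i\quad(i\ge j).
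\]
At $V$, the kernel of $\alpha_i$, respectively the image of $\beta_i$, is $\overline V_i$. The scheme $S(F)$ is defined by
\begin{equation}\label{ranks}
\rank\alpha_i=F_i\quad(i\le j),\qquad \rank\beta_i=i+1-F_i\quad(i\ge j),
\end{equation}
where only the first conditions are imposed for a nose, and only the second for a tail. Here ``rank $\rho$'' means that the $(\rho+1)$-minors vanish, a closed condition, and that the $\rho$-minors have no common zero, an open condition. By Lemma \ref{linear}(ii), the open conditions for $i>m$ follow from the conditions for $i=m-1,m$. So $S(F)$ is locally closed.

A bundle map of constant rank in this sense has subbundles as kernel and image, and their formation commutes with base change. Hence $V\mapsto J(V)$ is a morphism $\iota:S(F)\to G(F)$. If $\pi:G(F)\to\Grass(d,R_j)$ is the projection, then $\pi\iota$ is the inclusion of $S(F)$.

\section{The strata and their closures}

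\subsection{The Hilbert functions that occur}\label{occur}
Let $H$ be acceptable, and define $P,Q$ as in Theorem E. They are partitions by \eqref{adm}, and $p_1=q_1+1$ because $e_j=e_{j+1}$. Summing differences gives
\begin{equation}\label{sums}
\begin{aligned}
(j-i+1)-H_{j-i}&=d-(p_1+\cdots+p_i)&&(0\le i\le j+1),\\
H_{j+i}&=(j+1-d)-(q_1+\cdots+q_i)&&(i\ge0).
\end{aligned}
\end{equation}
So $|P|=d$ and $|Q|=j+1-d-c_H$. Conversely, since a partition of $d$ has at most $j$ parts, \eqref{sums} defines an acceptable $H$ for every pair $(P,Q)$ as in Theorem E. It also shows that $H'\geP H$ if and only if $P'\le P$ and $Q'\le Q$. Thus Theorem E will follow from Theorems A and C.

\begin{proof}[Proof of Theorem A]
Let $H=H(R/\overline V)$. Then $H_j=j+1-d$, and $H_0=1$ since $V\ne R_j$. Apply \eqref{key} to $W=\overline V_i$. For $i\le j$ we have $R_{-1}W=\overline V_{i-1}$ and $R_1W\subset\overline V_{i+1}$, so $2H_i\ge H_{i-1}+H_{i+1}$, that is, $e_i\le e_{i+1}$. For $i\ge j$ we have $R_1W=\overline V_{i+1}$ and $R_{-1}W\supset\overline V_{i-1}$, so $e_i\ge e_{i+1}$; also $e_{i+1}\ge0$ by Lemma \ref{linear}(ii). Hence $H$ is acceptable.

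Conversely, let $H$ be acceptable. Let $(a_1,\ldots,a_\tau)$ and $(b_1,\ldots,b_{\tau-1})$ be the partitions conjugate to $P$ and $Q$, where $\tau=p_1$. Cut the list $x^j,x^{j-1}y,\ldots,y^j$ into consecutive blocks of lengths
\[
a_1,\ b_1,\ a_2,\ b_2,\ \ldots,\ b_{\tau-1},\ a_\tau,\ c_H ,
\]
and let $V$ be spanned by the $a$-blocks. Let $\Sigma$ be the set of exponents of $y$ in these blocks. Then $R_{-i}V$ is spanned by the monomials whose $y$-exponent $t$ has $\{t,\ldots,t+i\}\subset\Sigma$, and $R_iV$ by those with $t\in\Sigma+\{0,\ldots,i\}$. With $n^+=\max\{n,0\}$, this gives
\begin{align*}
\dim R_{-i}V&=\sum_u(a_u-i)^+=\sum_{s>i}p_s,\\
\cod R_iV&=c_H+\sum_u(b_u-i)^+=c_H+\sum_{s>i}q_s .
\end{align*}
By \eqref{sums}, $H(R/\overline V)=H$.
\end{proof}

\subsection{The structure of $G(F)$}\label{structure}
We choose a basis in each degree of $R/I$, and record the matrices of $x$ and $y$ from the top degree downward.

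\begin{proposition}\label{tower}
Let $F$ be the Hilbert function of a nonzero proper graded ideal, with eventual value $c$. Then the scheme $G(F)$ is smooth and irreducible, of dimension
\[
1+\sum_{i\ge0}e_ie_{i+1}=c+\sum_{i\ge0}(e_i+1)e_{i+1}.
\]
\end{proposition}
\begin{proof}
Put $A_i=k^{F_i}$ for $0\le i\le m$, and $A_{m+1}=0$. For $0\le s\le m$ let $Y_s$ be the scheme of systems of linear maps $x_i,y_i:A_i\to A_{i+1}$, $s\le i\le m$, subject to the equations and open conditions
\[
y_{i+1}x_i=x_{i+1}y_i\quad(s\le i<m),\qquad x_iA_i+y_iA_i=A_{i+1}\quad(s\le i\le m).
\]
Then $Y_m$ is a point. Let $s<m$. Over $Y_{s+1}$ the map of trivial bundles
\[
A_{s+1}\oplus A_{s+1}\to A_{s+2},\qquad(u,v)\mapsto y_{s+1}u-x_{s+1}v,
\]
is surjective by the open condition. So its kernel $\mathcal K$ is a subbundle, of rank $2\dim A_{s+1}-\dim A_{s+2}$. The one new equation defining $Y_s$ says that $(x_s,y_s)$ maps $A_s$ into $\mathcal K$. Thus $Y_s$ is an open subscheme of the total space of the vector bundle $\Hom(A_s,\mathcal K)$ over $Y_{s+1}$. By descending induction $Y_0$ is smooth, and it is irreducible if nonempty.

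A point of $Y_0$ makes $\bigoplus A_i$ a graded $R$-module generated by $1\in A_0=k$. The surjections $R_i\to A_i$, $h\mapsto h\cdot1$, then give a point $(I_i)$ of $G(F)$ together with isomorphisms $R_i/I_i\cong A_i$ for $1\le i\le m$. Conversely, such data give a point of $Y_0$ by transporting multiplication by $x$ and $y$. These constructions are inverse to each other over any $k$-algebra. So over an open set $U\subset G(F)$ on which the bundles $R_i/\mathcal I_i$ are trivial, $Y_0$ is $U\times\prod_{i=1}^m\GL(A_i)$. As $G(F)$ is nonempty by hypothesis, it follows that $G(F)$ is smooth and irreducible.

Adding the ranks in the tower and subtracting the dimension of the group, we get
\[
\dim G(F)=2\sum_{s=0}^{m-1}F_sF_{s+1}-\sum_{s=0}^{m-2}F_sF_{s+2}-\sum_{s=1}^{m}F_s^2 .
\]
Since $F_0=1$ and $F_{m-1}=F_m$, this is the expansion of
\[
1+\sum_{i=0}^{m-1}(F_{i-1}-F_i)(F_i-F_{i+1})=1+\sum_{i\ge0}e_ie_{i+1}.
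\]
The second expression follows from $\sum_{i\ge0}e_{i+1}=1-c$.
\end{proof}

In particular $G(F)$ is reduced. For $i>m$ the map $R_{i-m}\otimes\mathcal I_m\to R_i$ has rank $i+1-c$ at every point, so its image is a subbundle $\mathcal I_i$. Hence $G(F)$ carries the universal ideal $\bigoplus_{i\ge0}\mathcal I_i$, and does not depend on the choice of $m$.

\subsection{The closure of a stratum}\label{closure}

\begin{lemma}\label{lift}
Let $F$ be admissible, and let $I'$ be any graded ideal with $H(R/I')\geP F$. Then there is a graded ideal $I$ with $H(R/I)=F$ such that $I_i\subset I'_i$ for $i\le j$ and $I_i\supset I'_i$ for $i\ge j$. In particular $I_j=I'_j$.
\end{lemma}
\begin{proof}
We choose the spaces $I_i$ one at a time, moving toward degree $j$ from each side. Each choice will keep $\cod I_i=F_i$, the stated inclusion with $I'_i$, and the conditions $R_1I_i\subset I_{i+1}$ among the spaces chosen so far.

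\emph{From below.} Start with $I_{-1}=I_0=0$. Let $0\le i<j$, and suppose the spaces of degree at most $i$ are chosen. Then $R_1I_i\subset I'_{i+1}$. Using \eqref{key}, then $R_{-1}I_i\supset I_{i-1}$, then $e_i\le e_{i+1}$, we find
\[
\cod R_1I_i=2F_i-\cod R_{-1}I_i\ \ge\ 2F_i-F_{i-1}\ \ge\ F_{i+1}\ \ge\ \cod I'_{i+1}.
\]
So there is a space $I_{i+1}$ of codimension $F_{i+1}$ with $R_1I_i\subset I_{i+1}\subset I'_{i+1}$.

\emph{From above.} The ideal $I'$ is nonzero, since $\dim I'_j=d$. By Lemma \ref{linear}(iii) there are $n>j$ and a form $g$ such that $F_i=c_F$ and $I'_i=gR_{i-\deg g}$ for all $i\ge n$. The hypothesis gives $\deg g\ge c_F$. As $k$ is algebraically closed, $g$ has a divisor $f$ of degree $c_F$. Start with $I_i=fR_{i-c_F}$ for $i\ge n$. Let $j<i\le n$, and suppose the spaces of degree at least $i$ are chosen. Then $R_{-1}I_i\supset I'_{i-1}$. Using \eqref{key}, then $R_1I_i\subset I_{i+1}$, then $e_i\ge e_{i+1}$, we find
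\[
\cod R_{-1}I_i=2F_i-\cod R_1I_i\ \le\ 2F_i-F_{i+1}\ \le\ F_{i-1}\ \le\ \cod I'_{i-1}.
\]
So there is a space $I_{i-1}$ of codimension $F_{i-1}$ with $I'_{i-1}\subset I_{i-1}\subset R_{-1}I_i$.

Since $\cod I'_j=F_j$, both constructions end with $I_j=I'_j$. Together they define $I$.
\end{proof}

\begin{theorem}\label{mainthm}
Let $F$ belong to any row of the table. Then $G(F)$ is a smooth irreducible projective variety, $\iota$ is an isomorphism of $S(F)$ onto the dense open subscheme $\pi^{-1}(S(F))$, and
\[
\overline{S(F)}=\pi(G(F))=\bigcup_{F'\geP F}S(F').
\]
\end{theorem}
\begin{proof}
By Theorem A the strata of the chosen row are nonempty and cover $\Grass(d,R_j)$. In particular Proposition \ref{tower} applies to $F$, and gives the first assertion.

On $G(F)$, the pullback of $\alpha_i$ vanishes on $\mathcal I_i$, and the pullback of $\beta_i$ takes values in $\mathcal I_i$. So the closed conditions in \eqref{ranks} hold identically on $G(F)$, and $U=\pi^{-1}(S(F))$ is an open subscheme. On $U$, wherever a rank is prescribed, the inclusion $\mathcal I_i\subset\ker\alpha_i$ or $\operatorname{im}\beta_i\subset\mathcal I_i$ is one of subbundles of equal rank, hence an equality. In the remaining degrees ($i>j$ for a nose, $i<j$ for a tail), $\mathcal I_i$ and $J(V)_i$ are both $R_i$ or both $0$. Thus $\iota\pi$ is the identity of $U$, and $\iota:S(F)\to U$ is an isomorphism.

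The open set $U$ is nonempty, hence dense. Since $G(F)$ is projective, $\pi(G(F))$ is closed. Therefore $\pi(G(F))=\overline{\pi(U)}=\overline{S(F)}$.

If $V=I_j$ with $I\in G(F)$, then $H(R/J(V))\geP F$. This follows from \eqref{extreme}, together with $I_i=J(V)_i$ in the remaining degrees just mentioned. Conversely, if $H(R/J(V))\geP F$, then Lemma \ref{lift} with $I'=J(V)$ gives $I\in G(F)$ with $I_j=V$. This proves the last equality.
\end{proof}

The description of the fibres in Theorem D is the definition of $\pi$, so Theorems C and D are proved. Theorem B follows from Proposition \ref{tower} because $S(F)$ is a dense open subscheme of $G(F)$. Theorem E follows as explained in Section \ref{occur}.

\begin{example}
Let $(d,j)=(4,5)$ and $H=(1,2,3,4,3,2,1,0,\ldots)$. Then $P=(2,2)$ and $Q=(1,1)$. The space built in Section \ref{occur} is $V=\langle x^5,x^4y,xy^4,y^5\rangle$, with $\overline V=(x^4,y^4)$, and Proposition \ref{tower} gives $\dim G(H)=6$.

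Let $g$ be a nonzero quadratic form and $V'=gR_3$. Then $\overline{V'}=(g)$ has Hilbert function $(1,2,2,2,\ldots)\geP H$. In Lemma \ref{lift} there are just two free choices: a two-dimensional space $I_4\subset gR_2$, and a hyperplane $I_6\subset R_6$ containing $gR_4$. So $V'$ lies in the closure of $\Grass_H(4,5)$, and the points of the fibre $\pi^{-1}(V')$ form a $\mathbb P^2\times\mathbb P^1$.
\end{example}

\end{document}
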